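\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\mfm}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Res}{Res}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{teo}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{exam}[equation]{Example}

\title{Isotropic rank of generalised harmonic polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

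\begin{document}

\begin{abstract}
A form annihilated by the ideal of a projective variety $X$, acting by
differentiation, is a sum of powers of linear forms lying on $X$. The number of
summands needed for a general such form of degree $d$ is governed by the secant
varieties of the Veronese re-embedding $\nu_d(X)$. Canino and Flavi proved that
these have the expected dimension when $X$ is a smooth quadric and $d\geq3$. We
prove the same for every irreducible non-linear hypersurface and every $d\geq 3$.
For $d\geq4$ we prove it for every irreducible non-linear variety of codimension
at most $2d-2$, and we show that this bound is optimal. No assumption is made on
the degree, the singularities or the regularity of $X$. Moreover, in each
codimension only finitely many pairs $(\dim X,d)$ with $d\geq3$ admit a defective
example.
\end{abstract}

\maketitle

\section{Introduction}
The power $(a_0x_0+\dots+a_Nx_N)^d$ solves the Laplace equation whenever
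$a_0^2+\dots+a_N^2=0$. Superposing solutions of this kind is a classical way of
producing harmonic functions, which goes back at least to E.~T.~Whittaker
\cite{Whi03}. The same idea applies to any system of linear differential
equations with constant coefficients, once the quadric is replaced by the variety
defined by the symbols of the system. It underlies the fundamental principle of
L.~Ehrenpreis \cite{Ehr70}. For homogeneous polynomial solutions, see
\cite{Rez96}.

\subsection{Harmonic polynomials with respect to a variety}
We work over $\bbC$, and varieties are reduced and irreducible. Let
$\calD=\bbC[\alpha_0,\dots,\alpha_N]$ act on $\calR=\bbC[x_0,\dots,x_N]$ by
$\alpha_i\circ f=\partial f/\partial x_i$. Let $X\subset\bbP^N=\bbP(\calR_1)$ be a
variety, with ideal $I_X\subset\calD$ and Hilbert function
$h_X(d)=\dim(\calD/I_X)_d$. We call the elements of
\[
\calH_{X,d}=\{f\in\calR_d\mid I_X\circ f=0\}
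\]
\emph{$X$-harmonic}. This space has dimension $h_X(d)$ and is spanned by the
powers $\ell^d$ with $[\ell]\in X$. The \emph{isotropic rank} of
$f\in\calH_{X,d}$ is the least number of such powers adding up to $f$. For
$X=\bbP^N$ this is the Waring rank. For a smooth quadric it is the rank of
ordinary harmonic forms introduced by S.~Canino and C.~Flavi in \cite{CF25}.

\subsection{Generic isotropic rank}
Put $n=\dim X$, and let $\nu_d(X)\subset\bbP(\calH_{X,d})$ be the image of $X$
under $[\ell]\mapsto[\ell^d]$. The closure of the set of forms of isotropic rank
at most $r$ is the \emph{secant variety} $\sigma_r(\nu_d(X))$. We say that
$\nu_d(X)$ is \emph{non-defective} if
\[
\dim\sigma_r(\nu_d(X))=\min\{r(n+1),h_X(d)\}-1\qquad\text{for every }r\geq1 .
\]
In that case a general $X$-harmonic form of degree $d$ has isotropic rank
$\lceil h_X(d)/(n+1)\rceil$.

For $X=\bbP^N$, the theorem of J.~Alexander and A.~Hirschowitz \cite{AH95} shows
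that there are exactly four defective cases with $d\geq3$; see also \cite{BO08}.
For Segre--Veronese varieties we refer to \cite{GO22,ABGO24}, and for varieties
with a large group of symmetries to \cite{BC23}. For an arbitrary $X$, the
asymptotic theorem of \cite{AH00} gives non-defectivity once $d$ exceeds a bound
depending on $X$. The main theorem of \cite{CF25} states that, for a smooth
quadric, $d\geq3$ is enough; it also computes the defects for $d=2$. Our first
result is that, for $d\geq3$, the Laplacian can be replaced by any irreducible
operator of order at least two.

\begin{teo}\label{teo:hyp}
Let $\omega\in\calD$ be an irreducible form of degree $e\geq2$, and let
$X=\{\omega=0\}\subset\bbP^N$. Then $\nu_d(X)$ is non-defective for every
$d\geq3$. In particular, a general form $f$ of degree $d\geq3$ with
$\omega\circ f=0$ has isotropic rank
\[
\left\lceil\frac1N\left(\binom{N+d}{N}-\binom{N+d-e}{N}\right)\right\rceil ,
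\]
where the second binomial coefficient is read as $0$ if $d<e$.
\end{teo}

This is the first case of a more general statement, in which the only invariants
of $X$ that appear are its dimension and its codimension.

\begin{teo}\label{teo:main}
Let $X\subset\bbP^N$ be a non-degenerate variety of dimension $n\geq1$ and
codimension $c\geq1$, and let $d\geq3$. Then $\nu_d(X)$ is non-defective in each
of the following cases:
\begin{enumerate}
\item $c=1$;
\item $c\leq 2d-2$, and either $d\geq4$ or $n\leq2$;
\item $n\geq5c(c+1)+40$.
\end{enumerate}
\end{teo}

Thus, in each codimension, defective examples with $d\geq3$ exist for only
finitely many pairs $(n,d)$. The bound in (2) cannot be improved for any $d$.

\begin{teo}\label{teo:sharp}
If $d\geq3$ and $c\geq2d-1$, there is a non-degenerate surface
$X\subset\bbP^{c+2}$ such that $\nu_d(X)$ is defective. Hence, for $d\geq4$ and
$c\geq1$, all non-degenerate varieties of codimension $c$ have non-defective
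$d$-th Veronese re-embedding if and only if $c\leq2d-2$.
\end{teo}

We do not know whether this equivalence also holds for $d=3$. The cases left
open are $c\in\{2,3,4\}$ with $3\leq n<5c(c+1)+40$.

The proof in \cite{CF25} is an induction on the dimension and the degree, with
base cases checked by computer. Our proof needs no machine computation, and
reduces the problem to the Alexander--Hirschowitz theorem for cubics and quartics.
For $d\geq4$ we first use the stationarity argument of B.~\AA dlandsvik
\cite{Adl88} and of A.~T.~Blomenhofer and A.~Casarotti \cite{BC23}, which gives
the expected dimension up to an error of at most $\binom n2$. We then remove the
error by letting some of the points collide. Combining stationarity with a Horace
argument is an idea of \cite{ABGO24}, and collisions into one fat point were used
to prove non-defectivity in \cite{GO22}. The new feature is that our collision
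(Proposition~\ref{prop:collision}) works for every linear system, so that no
induction on hyperplane sections and no vanishing of cohomology is required. For
$d=3$ we degenerate to a space of monomials, in the spirit of \cite{Dra08}.

\section{Apolarity and linear sections}
From now on $X\subset\bbP^N$ is a non-degenerate variety of dimension $n\geq1$ and
codimension $c\geq1$, and $W=(\calD/I_X)_d$.

\subsection{Apolarity}
The pairing $\calD_d\times\calR_d\to\bbC$ is perfect, and
$\varphi\circ\ell^d=d!\,\varphi(\ell)$ for $\varphi\in\calD_d$. Therefore the
powers $\ell^d$ with $[\ell]\in X$ span $(I_X)_d^\perp$. A form of degree $d$ is
annihilated by $I_X$ if and only if it is annihilated by $(I_X)_d$. So this span
is $\calH_{X,d}$, and $W$ is the space of linear forms on $\calH_{X,d}$.

\subsection{Linear sections}
For $1\leq m\leq n$, let $X_m$ be a general linear section of $X$ of dimension
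$m$, with $X_n=X$. It is a non-degenerate variety in $\bbP^{m+c}$. The first
inequality below is a weak form of the restriction theorem of M.~Green
\cite{Gre89}.

\begin{lem}\label{lem:green}
Let $c'\geq c$, $B_m=\binom{m+c'+d}{d}$ and $\gamma_m=B_m-\binom{m+d}{d}$. Then
\[
h_{X_m}(d)\leq\frac{B_m}{B_n}\,h_X(d),\qquad
h_{X_m}(d)-\binom{m+d}{d}\leq
\frac{\gamma_m}{\gamma_n}\left(h_X(d)-\binom{n+d}{d}\right).
\]
\end{lem}
\begin{proof}
Embed $\bbP^N$ linearly in $\bbP^{n+c'}$, and take general coordinates
$\alpha_0>\dots>\alpha_{n+c'}$. Let $J$ be the initial ideal of $I_X$ for the
reverse lexicographic order, and call a monomial \emph{standard} if it is not in
$J$. By \cite[Theorems 15.20 and 15.23]{Eis95}, a monomial of $J$ stays in $J$
when one of its variables is replaced by a variable of smaller index. By
\cite[Proposition 15.12]{Eis95}, the standard monomials in
$\alpha_0,\dots,\alpha_{m+c'}$ form a basis of the quotient by
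$I_X+(\alpha_{m+c'+1},\dots,\alpha_{n+c'})$. Hence at least $h_{X_m}(d)$ of them
have degree $d$.

Identify the monomials of degree $d$ with the sequences of indices
$i_1\leq\dots\leq i_d$. Under the componentwise order they form a distributive
lattice. The set $S$ of standard monomials is upward closed, and
$D=\{i_d\leq m+c'\}$ is downward closed. The FKG inequality \cite{FKG71} gives,
for every sublattice $L$,
\[
|S\cap D\cap L|\cdot|L|\leq|S\cap L|\cdot|D\cap L| .
\]
The whole lattice yields the first inequality. For the second take
$L=\{i_1<c'\}$, so that $|L|=\gamma_n$ and $|D\cap L|=\gamma_m$. It remains to
note that all monomials outside $L$ are standard. Otherwise $J$ would contain
powers of $\alpha_0,\dots,\alpha_{c'}$, while it has codimension $c'$.
\end{proof}

\begin{lem}\label{lem:num}
Let $d\geq4$ and $n\geq3$, and suppose that $c\leq2d-2$ or
$(c+4)^3\leq2(n+1)^2$. Put $\beta_m=h_{X_m}(d)-\binom{m+4}{4}$. Then
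$\beta_m/(m+1)\leq\beta_n/(n+1)$ for $1\leq m\leq n$.
\end{lem}
\begin{proof}
We have $\beta_m=h_{X_m}(d)-\binom{m+d}d+\sum_{j=5}^d\binom{m+j-1}{j}$, and each
$\binom{m+j-1}{j}/(m+1)$ increases with $m$. By Lemma~\ref{lem:green}, it is
enough to show $\gamma_m/(m+1)\leq\gamma_n/(n+1)$ for some $c'\geq c$. Write
\[
\frac{\gamma_m}{m+1}=\sum_{i=1}^{c'}u_i(m),\qquad
u_i(m)=\frac1{m+1}\binom{m+i+d-1}{d-1}.
\]
Then $u_i(m)\geq u_i(m-1)$ if and only if $m(d-2)\geq i$.

If $c\leq2d-2$, take $c'=2d-2$. Since $3(d-2)\geq c'$, the sequence
$\gamma_m/(m+1)$ is non-decreasing for $m\geq2$, and we only need
$\gamma_3\geq2\gamma_1$. We have $B_1=\frac{4d+2}{9d+3}B_3$ and
$B_3=\binom{3d+1}{d}$, so
\[
\gamma_3-2\gamma_1\geq\frac{d-1}{9d+3}B_3-\binom{d+3}3
\geq\frac1{13}\binom{3d+1}4-\binom{d+3}3>0 .
\]
Indeed, $\binom{3d+1}4/\binom{d+3}3$ increases with $d$ and equals $715/35$ for
$d=4$.

In the other case take $c'=c$. Each $u_i$ first decreases and then increases, so
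we only need $u_i(1)\leq u_i(n)$. This follows from
\[
\frac{u_i(n)}{u_i(1)}=\frac2{n+1}\prod_{l=1}^{d-1}\frac{n+i+l}{1+i+l}
\geq\frac2{n+1}\Bigl(\frac{n+1}{c+4}\Bigr)^3\geq1 .\qedhere
\]
\end{proof}

\begin{lem}\label{lem:inj}
Let $p\in X$ be a general point, and let $U\subseteq W$ be any subspace defining a
rational map with image of dimension $m$, where $1\leq m<n$. Then $U$ restricts
injectively to a general linear section $X_m$ through $p$.
\end{lem}
\begin{proof}
As $p$ is general, a general section through $p$ is a general section of $X$, and
it is smooth at $p$. Since $X$ is not linear, it is not a cone with vertex at the
smooth point $p$. Hence $p$ does not lie on the embedded tangent space at a general
point $q\in X$. A general linear space of codimension $n-m$ through $p$ and $q$
therefore cuts $T_qX$ in a general $m$-dimensional subspace. It follows that $X_m$
dominates the image of the map defined by $U$, so no non-zero element of $U$
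vanishes on $X_m$.
\end{proof}

\section{Secant varieties of Veronese re-embeddings}
In this section we prove Theorem~\ref{teo:main}. After setting up the tools, we
treat in turn the cases $n\leq2$, $d=3$ and $d\geq4$.

\subsection{Reduction to an interpolation problem}
Let $U$ be a finite-dimensional space of regular functions on a smooth
quasi-projective variety $Y$ of dimension $n$. A function is \emph{singular} at a
point if it vanishes there together with its differential. For a finite set
$Z\subset Y$, let $U(-2Z)$ be the subspace of functions singular at all points of
$Z$.

\begin{defn}
We denote by $\lambda_r(U)$ the minimum of $\dim U(-2Z)$ over all sets $Z$ of $r$
points; it is attained for general $Z$. We say that $U$ has \emph{good
postulation} if $\lambda_r(U)=\max\{0,\dim U-r(n+1)\}$ for every $r$.
\end{defn}

The inequality $\geq$ always holds, and it suffices to check the opposite one when
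$r$ is the floor or the ceiling of $\dim U/(n+1)$. The numbers $\lambda_r(U)$ do
not change if we shrink $Y$ or multiply $U$ by a non-zero function. Moreover,
\begin{equation}\label{eq:semi}
\lambda_{k+r}(U)\leq\lambda_r\bigl(U(-2Z)\bigr)\qquad
\text{for every set $Z$ of $k$ points.}
\end{equation}
After dehomogenising, $W$ is a space of functions on a smooth open subset of $X$.
Terracini's lemma gives $\dim\sigma_r(\nu_d(X))=h_X(d)-\lambda_r(W)-1$. So
\emph{$\nu_d(X)$ is non-defective if and only if $W$ has good postulation}.

We use the following two results on projective space.

\begin{teo}[Alexander--Hirschowitz \cite{AH95}]\label{teo:AH}
For $d\geq3$, the forms of degree $d$ on $\bbP^n$ singular at $r$ general points
form a space of dimension $\max\{0,\binom{n+d}d-r(n+1)\}$, except for
$(n,d,r)=(4,3,7)$, $(2,4,5)$, $(3,4,9)$, $(4,4,14)$, where the dimension is $1$.
\end{teo}

\begin{lem}[Differential Horace lemma {\cite[Proposition 9.1]{AH00}}]
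\label{lem:horace}
Let $\Sigma\subset\bbP^n$ be a finite scheme, $H$ a hyperplane and $E$ a set of
$\eps$ general points of $H$. Let $\Res_H\Sigma$ be defined by $I_\Sigma:I_H$, and
let $2_HE$ be the union of the double points of $H$ supported on $E$. Suppose that
no non-zero form of degree $d$ on $H$ vanishes on $(\Sigma\cap H)\cup E$, and that
no non-zero form of degree $d-1$ on $\bbP^n$ vanishes on $\Res_H\Sigma\cup2_HE$.
Then no non-zero form of degree $d$ vanishes on $\Sigma$ and is singular at $\eps$
general points of $\bbP^n$.
\end{lem}

\subsection{Degenerations and stationarity}

\begin{lem}\label{lem:deg}
Let $U_0\subset\bbC[y_1,\dots,y_n]$ be obtained from $U$ in one of the following
ways.
\begin{enumerate}
\item Expand the elements of $U$ in local coordinates $y_i$ at a point. Take the
span of their lowest homogeneous parts for positive integer weights, or of their
lowest monomials for a monomial order.
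\item If $U\subset\bbC[y_1,\dots,y_n]$, take the span of the highest homogeneous
parts for non-negative integer weights.
\end{enumerate}
Then $\dim U_0=\dim U$, and $\lambda_r(U)\leq\lambda_r(U_0)$ for every $r$.
\end{lem}
\begin{proof}
Choose a basis of $U$ whose lowest (or highest) parts form a basis of $U_0$. The
support of a power series has finitely many minimal elements, so on this basis a
monomial order can be replaced by positive weights $w_i$. Substitute
$\tau^{w_i}y_i$ (or $\tau^{-w_i}y_i$) for $y_i$, and rescale each basis element by
a power of $\tau$. As $\tau\to0$, the basis and its derivatives converge to those
of $U_0$. The claim follows because the rank of the matrix of double point
conditions is lower semicontinuous.
\end{proof}

Let $M$ be a finite-dimensional space of regular maps $Y\to\bbC^\rho$. Its
\emph{rank} is the dimension of the space $M(q)\subseteq\bbC^\rho$ of values at a
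general point $q$. We write $M_Z$ for the subspace vanishing on $Z$, and
$\mu_k(M)=\dim M_Z$ for a general set $Z$ of $k$ points. If $\rho=1$, then
$\mu_k(M)=\max\{0,\dim M-k\}$. The next lemma plays the role of the splitting into
trace and residue in the Horace method.

\begin{lem}\label{lem:wall}
Let $\xi=(\xi_1,\dots,\xi_\rho)$ be linear differential operators of order at most
one, and let $F=U\cap\ker\xi$. Then
$\lambda_s(U)\leq\lambda_s(F)+\mu_s(\xi U)$.
\end{lem}
\begin{proof}
The map $\xi$ sends $U(-2Z)$ to $(\xi U)_Z$, with kernel $F(-2Z)$.
\end{proof}

The following is a quantitative version of the stationarity argument of
\cite{Adl88,BC23}.

\begin{lem}\label{lem:stat}
Let $k\geq1$. Either $\mu_k(M)=\dim M-k\rho$, or there is a subspace
$M'\subseteq M$ of rank $a<\rho$ such that
\[
\mu_k(M)\leq\dim M'-ka+\binom{\rho-1-a}{2}.
\]
\end{lem}
\begin{proof}
The number $a_i=\mu_{i-1}(M)-\mu_i(M)$ is the rank of $M_Z$ for a general $Z$ with
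$|Z|=i-1$. So the sequence $(a_i)$ is non-increasing. If $a_k=\rho$, the first
alternative holds. Otherwise, let $l\geq k$ be minimal with $a_l=a_{l+1}$, and put
$a=a_l$.

For a general set $Z$ of $l$ points, $z\in Z$ and general $q$, the inclusion
$M_Z(q)\subseteq M_{Z\setminus\{z\}}(q)$ is an equality, since both sides have
dimension $a$. Exchanging one point at a time, we get $M_Z(q)=M_{Z'}(q)$ for
general $q$ and general sets $Z,Z'$ of $l-1$ points. Fix such a $Z'$, and let $M'$
consist of the $f\in M$ with $f(q)\in M_{Z'}(q)$ for general $q$. Then $M'$ has
rank $a$, and $M'_Z=M_Z$ for a general set $Z$ of $l-1$ points. Hence the first
and the $l$-th term of the sequence attached to $M'$ both equal $a$, and
$\mu_l(M)=\dim M'-la$. Therefore
\[
\mu_k(M)=\dim M'-ka+\sum_{k<i\leq l}(a_i-a).
\]
As $\rho>a_k>\dots>a_l=a$, the summands are distinct integers in $[0,\rho-2-a]$.
\end{proof}

\begin{cor}\label{cor:stat}
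Suppose that $\dim U'\leq\frac{m+1}{n+1}\dim U$ for every subspace $U'\subseteq U$
defining a rational map whose image has dimension $m$, with $1\leq m<n$. Then, for
every $k\geq0$,
\[
\lambda_k(U)\leq\max\Bigl\{\dim U-k(n+1),\binom n2\Bigr\}.
\]
\end{cor}
\begin{proof}
We may assume $k\geq1$. Apply Lemma~\ref{lem:stat}, with $\rho=n+1$, to the maps
$(f,\partial_1f,\dots,\partial_nf)$, $f\in U$. A non-zero subspace $U'$ whose
image has dimension $m$ has rank $a=m+1$. If $a\leq1$, then $\dim U'=a$ and we get
$\lambda_k(U)\leq\binom n2$. If $2\leq a\leq n$, we get
\[
\lambda_k(U)\leq\dim U'-ka+\binom{n-a}2
\leq\frac{a}{n+1}\bigl(\dim U-k(n+1)\bigr)+\frac{n+1-a}{n+1}\binom n2 .\qedhere
\]
\end{proof}

\subsection{The case \texorpdfstring{$n\leq2$}{n<=2}}

\begin{prop}\label{prop:low}
If $n\leq2$, $d\geq3$ and $c\leq2d-2$, then $\nu_d(X)$ is non-defective.
\end{prop}
\begin{proof}
For $n=1$ this is Corollary~\ref{cor:stat}. For $n=2$ we use Terracini's
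classification, see \cite[Theorem 1.3]{CC02}. If the $r$-th secant variety of a
non-degenerate surface $Y\subset\bbP^K$ has dimension less than
$\min\{3r-1,K\}$, then one of the following holds:
\begin{itemize}
\item $Y$ is the second Veronese embedding of a surface of minimal degree in
$\bbP^r$;
\item $Y$ lies in a cone over a curve, with vertex of dimension $v\leq r-2$, and
$K\geq2r+v+1$.
\end{itemize}
Take $Y=\nu_d(X)$. In the first case $Y$ contains a conic or is $\nu_4(\bbP^2)$.
All curves on $Y$ have degree divisible by $d$, so the only possibility is that
$d=4$ and $X$ is a plane, which is excluded. In the second case
$\dim W=K+1\geq3v+6$. The linear forms vanishing on the vertex give a subspace of
$W$ of dimension $K-v>\frac23\dim W$ that maps $X$ to a curve. But by
Lemmas~\ref{lem:inj} and~\ref{lem:green} its dimension is at most
$h_{X_1}(d)\leq\frac{c+2}{c+2+d}\dim W\leq\frac23\dim W$.
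\end{proof}

\subsection{The interpolation problem in degree 3}
Here $d=3$ and $n\geq3$. We use variables $t$ and $y=(y_1,\dots,y_{n-1})$. For
$j\geq1$, let $V_j=\langle1,t,\dots,t^j,y_1,\dots,y_{n-1}\rangle$ and
\[
S_j=V_j^3=\langle t^ay^b\mid a+j|b|\leq3j\rangle,\qquad
\dim S_j=\binom{n+2}3+j\binom{n+2}2 .
\]
A space is \emph{of type $(j,g)$} if it equals $S_j\oplus G$, where $G$ is spanned
by $g$ monomials.

\begin{lem}\label{lem:model}
There is a space $W_0$ of type $(c+1,g)$ with $\dim W_0=\dim W$, with
$\lambda_r(W)\leq\lambda_r(W_0)$ for all $r$, and with
\[
g\leq\binom{c+1}2(n+1)+\binom{c+2}3 .
\]
If $c=1$, then either $g=0$ or $W_0$ contains $t^7,t^8,t^5y_1,\dots,t^5y_{n-1}$.
\end{lem}
\begin{proof}
Let $p$ be a general point of the curve $C=X_1$. Choose affine linear functions
$t,y$ that are local coordinates of $X$ at $p$, with $C=\{y=0\}$. Use a monomial
order that first compares the degree in $y$, and let $W_0$ be spanned by the lowest
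monomials of $W$. Since $p$ is general, for $i\leq3$ the forms of degree $i$ have
vanishing orders $0,1,\dots,h_C(i)-1$ at $p$ on $C$. As $h_C(1)=c+2$, all monomials
of $V_{c+1}$ are lowest monomials of linear forms. Hence $S_{c+1}\subseteq W_0$.
The bound on $g$ is $\binom{n+c+3}3-\dim S_{c+1}$.

If $X$ is a quadric, then $h_X(3)=\dim S_2$, so $g=0$. If $X$ is a hypersurface of
degree at least $3$, then $h_C(2)=6$ and $h_C(3)\geq9$. Thus $t^5$ is the lowest
monomial of a quadric, and $t^7,t^8$ are lowest monomials of cubics.
\end{proof}

For $j\in\{1,2\}$ put $P_j=\langle1,t\rangle V_j^2$. Then $S_j=P_j\oplus T_j$,
where $T_1$ is the space of cubic forms in $y$, and $T_2$ is the space of cubic
forms in $t^2,y$. We have $\dim P_j=(n+1)(n+j)$. Two distinct points with the same
$t$-coordinate form a \emph{vertical pair}. If $f$ has degree at most $3$ in $y$
and is singular at a vertical pair $(t_0,y')$, $(t_0,y'')$, then $f$ vanishes on
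the line joining the two points. Therefore
\begin{equation}\label{eq:vertical}
\text{the part of $f$ of degree $3$ in $y$ vanishes at $(t_0,y'-y'')$.}
\end{equation}

\begin{lem}\label{lem:pencil}
Let $j\in\{1,2\}$. Let $Z$ be a set of $k\leq n+j$ points whose $y$-coordinates
are general and whose $t$-coordinates take at least $k-n+1$ values. If $Z$
contains exactly $\eta$ vertical pairs, then
\[
\dim P_j(-2Z)\leq(n+1)(n+j-k)+\eta .
\]
\end{lem}
\begin{proof}
Put $v=(1,t,\dots,t^j,y)$, and let $t_i,v_i$ be the values of $t,v$ at the $i$-th
point. By hypothesis $v_1,\dots,v_k\in\bbC^{n+j}$ are independent; complete them
to a basis. The elements of $P_j$ are the restrictions of the functions
$\Phi=Q_0(v)+tQ_1(v)$ on $\bbC\times\bbC^{n+j}$, where $Q_0,Q_1$ are quadratic
forms. In the chosen basis, the partial derivatives of $\Phi$ at $(t_i,v_i)$ are,
up to constants,
\[
(Q_1)_{ii},\qquad (Q_0)_{il}+t_i(Q_1)_{il}\quad(1\leq l\leq n+j).
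\]
For $1\leq i\leq k$, these functionals of $(Q_0,Q_1)$ satisfy exactly one relation
for each pair $\{i,l\}$ with $t_i=t_l$. By Euler's formula, the $n+1$ conditions
imposed on $P_j$ by the $i$-th double point are derivatives of $\Phi$ at
$(t_i,v_i)$ along $n+1$ independent vectors. So the $k(n+1)$ conditions satisfy at
most $\eta$ independent relations.
\end{proof}

\begin{lem}\label{lem:peel}
Let $U=S_j\oplus G$ be of type $(j,g)$.
\begin{enumerate}
\item Suppose that $k$ double points impose independent conditions on $G$. If all
spaces of type $(j,g-k(n+1))$ have good postulation, then so does $U$.
\item If $j\geq3$ and all spaces of type $(j-2,g)$ have good postulation, then so
does $U$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Let $Z$ be the set of the $k$ points. Every monomial of $S_j$ can be made
singular on $Z$ by adding an element of $G$. Hence, for a monomial order refining
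the weight $a+j|b|$, the lowest monomials of $U(-2Z)$ span a space of type
$(j,g-k(n+1))$. Now apply \eqref{eq:semi} and Lemma~\ref{lem:deg}.

(2) The monomials of $S_j$ that are not in $S_{j-2}$ are
$t^{3j-5}\,t^{a}(y/t^{j-2})^b$ with $a\geq0$ and $a+2|b|\leq5$. Up to a common
factor and a birational change of coordinates, they span $P_2$. By
Lemma~\ref{lem:pencil}, $n+2$ general double points impose $(n+1)(n+2)=\dim P_2$
conditions on them. Apply (1) to $U$, viewed as a space of type
$(j-2,g+(n+1)(n+2))$.
\end{proof}

It remains to study the types $(2,g)$ and $(1,g)$. In both cases the vertical
pairs account for the remainder of a Euclidean division.

\begin{prop}\label{prop:type2}
Let $g\leq n(n+1)/6$ if $n\neq5$, and $g\leq1$ if $n=5$. Then every space $U$ of
type $(2,g)$ has good postulation.
\end{prop}
\begin{proof}
Let $n\neq5$, and write $\dim T_2=\binom{n+2}3=sn+\eps$ with $0\leq\eps<n$. Then
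$\eps\in\{0,n/3\}$ and $s-\eps\geq n(n+1)/6\geq g$. We have
\[
\dim U=(n+1)(n+2+s)-(s-\eps-g).
\]
Let $r$ be the floor or the ceiling of $\dim U/(n+1)$, and put $k=r-s$. Then
$2\eps\leq n+2-\lceil(n+2)/6\rceil\leq k\leq n+2$. Choose a set $Z$ of $k$ points
as in Lemma~\ref{lem:pencil}, with $\eta=\eps$ disjoint vertical pairs.

Give $t$ weight $1$ and each $y_i$ weight $2$, and let $U_1$ be spanned by the
highest parts of $U(-2Z)$. The kernel $F$ of
$\xi=t\partial_t+2\sum y_i\partial_{y_i}-6$ on $U_1$ is the part of weight $6$.
The part of smaller weight has dimension $\dim P_2(-2Z)$, and the part of larger
weight has dimension at most $g$. By \eqref{eq:semi} and Lemmas~\ref{lem:deg},
\ref{lem:wall} and~\ref{lem:pencil},
\begin{equation}\label{eq:type2}
\lambda_r(U)\leq\lambda_s(F)+\max\{0,(n+1)(n+2-k)+\eta+g-s\}.
\end{equation}
The last term equals $\max\{0,\dim U-r(n+1)\}$. By \eqref{eq:vertical}, the
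elements of $F\subseteq T_2$ are cubic forms on $\bbP^{n-1}$ vanishing at the
$\eps$ points $[0:y'-y'']$. These points are linearly independent, hence general
up to a projectivity. So $\lambda_s(F)=0$ by Theorem~\ref{teo:AH}.

If $n=5$, then $\dim U=77+g$, and we use \eqref{eq:type2} with $s=6$. The cubics
on $\bbP^4$ singular at six general points form a space $F'$ of dimension $5$. For
$g=0$ and $r=12$, take $k=6$ and $\eta=0$. This gives $\lambda_{12}(U)\leq5$, as
required. For $r=13$, take $k=7$ points whose $t$-coordinates coincide in groups
of $3$, $2$ and $2$, so that $\eta=5$. We get $\lambda_{13}(U)\leq\lambda_6(F)$.
Here $F$ vanishes at five points which, up to a projectivity, are three general
points of a general line and two more general points. So it suffices to show that
$F'$ restricts to a space of dimension at least $3$ on a general line. If not, the
map defined by $F'$ would send a general line to a line, and its image would be
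dense in a linear space, hence in $\bbP^4$. Then no non-zero element of $F'$ would
be singular at a seventh general point, contrary to the case $(4,3,7)$ of
Theorem~\ref{teo:AH}.
\end{proof}

\begin{prop}\label{prop:type1}
If $n\geq40$ and $g\leq n(n-40)/9$, then every space $U$ of type $(1,g)$ has good
postulation.
\end{prop}
\begin{proof}
Write $\dim T_1=\binom{n+1}3=s(n-1)+\eps$ with $0\leq\eps<n-1$. Then
$\eps\in\{0,(n-1)/3\}$, $0\leq n(n+1)/6-s\leq1/3$, and
\[
\dim U=(n+1)(n+1+s)-(2s-\eps-g).
\]
Let $r$ be the floor or the ceiling of $\dim U/(n+1)$, and put $k=r-s$. Then
$2\eps\leq(2n+1)/3\leq k\leq n+1$. Choose a set $Z$ of $k$ points as in
Lemma~\ref{lem:pencil}, with $\eps$ disjoint vertical pairs. Let $U_1$ be spanned
by the parts of highest degree in $y$ of the elements of $U(-2Z)$, and put
\[
\xi=\Bigl(3-t\partial_t-\sum y_i\partial_{y_i},\ \partial_t\Bigr).
\]
The kernel of $\xi$ on $U_1$ is $F=U_1\cap T_1$. By \eqref{eq:vertical} it
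vanishes at $\eps$ general points of $\bbP^{n-2}$, so $\lambda_s(F)=0$ by
Theorem~\ref{teo:AH}. Thus $\lambda_r(U)\leq\mu_s(\xi U_1)$.

Write $U=S_1\oplus G'\oplus G''$, where the monomials of $G'$ have degree at most
$2$ in $y$, and those of $G''$ have degree at least $3$ in $y$. The part of $U_1$
of degree at most $2$ in $y$ has the dimension of $(P_1\oplus G')(-2Z)$, and the
remaining part lies in $T_1\oplus G''$. Hence
\begin{equation}\label{eq:type1}
\dim\xi U_1\leq\dim P_1(-2Z)+g\leq\dim U-r(n+1)+2s .
\end{equation}
By Lemma~\ref{lem:stat} with $\rho=2$, it now suffices to prove that every
subspace of rank one of $\xi U_1$ has dimension at most $s$.

Let $P'\subseteq P_1(-2Z)$ consist of the elements $Q_0(y)+tQ_1(y)$, with
$Q_0,Q_1$ quadratic forms. It has codimension at most $3n+1$ and lies in $U_1$,
and $\xi(Q_0+tQ_1)=(Q_0,Q_1)$. By the first inequality in \eqref{eq:type1},
$\xi P'$ has codimension at most $3n+1+g$ in $\xi U_1$. A subspace of rank one of
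$\xi P'$ consists of pairs $(\phi_0\psi,\phi_1\psi)$, where $\phi_0,\phi_1$ are
fixed coprime forms of the same degree. If this degree is positive, the subspace
has dimension at most $n-1$. If it is zero, then $\phi_0+t\phi_1$ vanishes at no
more than two points of $Z$. So the quadric $\psi$ is singular at $k-2$
independent vectors, and the dimension is at most $\binom{n-k+2}2$. In both cases
it is at most $(n+2)(n+5)/18$. Finally,
\[
\frac{(n+2)(n+5)}{18}+3n+1+\frac{n(n-40)}9\leq\frac{n(n+1)}6-\frac13\leq s .
\qedhere
\]
\end{proof}

\begin{teo}\label{teo:cubic}
Let $n\geq3$. If $c=1$ or $n\geq5c(c+1)+40$, then $\nu_3(X)$ is non-defective.
\end{teo}
\begin{proof}
We show that the space $W_0$ of Lemma~\ref{lem:model} has good postulation. Let
$c=1$, so that $g\leq n+2$. If $g=0$, apply Proposition~\ref{prop:type2}.
Otherwise, a general double point imposes $n+1$ conditions on
$\langle t^7,t^8,t^5y_1,\dots,t^5y_{n-1}\rangle$. By Lemma~\ref{lem:peel}(1) we
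are reduced to the types $(2,0)$ and $(2,1)$, which are covered by the same
proposition.

If $n\geq5c(c+1)+40$, then
\[
g\leq\binom{c+1}2\Bigl(n+\frac{c+5}3\Bigr)\leq\frac{n-40}{10}\cdot\frac{10n}9
=\frac{n(n-40)}9 .
\]
By Lemma~\ref{lem:peel}(2) we are reduced to the type $(2,g)$ or $(1,g)$, and we
apply Proposition~\ref{prop:type2} or~\ref{prop:type1}.
\end{proof}

\subsection{The interpolation problem for \texorpdfstring{$d\geq4$}{d>=4}}
We first construct a configuration of points in $\bbP^n$ which is independent of
$X$. A \emph{fork} is a set of five points on two distinct concurrent lines
$L_1,L_2$: the point $o=L_1\cap L_2$ and two more points on each line. Forks serve
to avoid the exceptional quartics of Theorem~\ref{teo:AH}. Put $\theta=2$ for
$3\leq n\leq5$, and $\theta=0$ for $n\geq6$.

\begin{lem}\label{lem:config}
Let $n\geq3$ and let $H=\{h=0\}\subset\bbP^n$ be a hyperplane. There are disjoint
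finite sets $A\subset H$ and $Z\subset\bbP^n$, with $Z$ containing a fork if
$\theta=2$, such that:
\begin{enumerate}
\item $n|A|+(n+1)|Z|=\binom{n+4}4+\theta$ and
$\binom n2\leq|A|+\theta\leq\binom{n+3}3$;
\item if a quartic $f$ is singular on $Z$ and $f|_H$ is singular on $A$, then
$f=0$.
\end{enumerate}
\end{lem}
\begin{proof}
\emph{The case $n\geq6$.} By Euclidean division write $\binom{n+3}4=sn+\eps$ and
$\binom{n+3}3=k(n+1)+\delta$, so that $\delta\in\{0,(n+1)/3\}$. Put
$u=\eps+\delta$. We claim that
\[
k-\eps\geq n+1,\qquad s-u\geq\binom n2 .
\]
For $n=6,7$ we have $u=0$ and $(s,k)=(21,12),(30,15)$. For $n\geq8$ we have
$k\geq2n$, and
\[
s-u-\binom n2\geq\frac{(n+1)(n+2)(n+3)}{24}-n-\frac{n+1}3-\binom n2
=\frac{n^3-6n^2-9n-2}{24}>0 .
\]
Let $A$ consist of $s-u$ general points of $H$. Let $Z$ consist of $u$ general
points of $H$ and $k$ general points of $\bbP^n$. Then (1) holds.

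For (2), apply Lemma~\ref{lem:horace} to $\eps$ of the last $k$ points. On $H$ we
obtain $s$ general double points and $\eps$ general simple points, which lie on no
quartic by Theorem~\ref{teo:AH}. The residue consists of $k-\eps$ general double
points, $\eps$ double points of $H$ and $u$ general simple points of $H$. Since
$\eps<n$, the supports of the first two groups are $k$ general points of $\bbP^n$,
up to a projectivity. By Theorem~\ref{teo:AH} these two groups impose independent
conditions on cubics, and so leave a space of dimension $\delta+\eps=u$. No
non-zero element of this space is divisible by $h$, because no quadric is singular
at $n+1$ general points. Hence none vanishes at $u$ general points of $H$.

\smallskip
\emph{The cases $n=3,4,5$.} Take $A$ and $Z$ general of the following shape, for
which (1) holds.
\[
\begin{array}{c|c|c|l}
n&|A|&|Z\cap H|&Z\setminus H\\ \hline
3&3&1&\text{a fork and one more point}\\
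4&8&0&\text{a fork and three more points}\\
5&10&3&\text{a fork, four points of a plane $\Pi'$, and one more point}
\end{array}
\]
Let $\Pi$ be the plane of the fork, let $l_1,l_2$ be the equations of $L_1,L_2$ in
$\Pi$, and let $f$ be as in (2).

We first show that $f|_H=0$. The set $A\cup(Z\cap H)$ consists of $4$, $8$ or $13$
general points of $H$, which lie on a pencil $\calQ$ of quadrics. By
Theorem~\ref{teo:AH}, the quartics on $H$ singular at these points form a space
$F$ of dimension $3$, $3$ or $5$. It contains the $3$-dimensional space $\calQ^2$
of products of two members of $\calQ$.

We have $f|_\Pi=l_1l_2q$, where $q$ is a conic through the four points of the fork
other than $o$. So, on the general line $\Lambda=\Pi\cap H$, we have
$f|_\Lambda\in l_1l_2K$, where $K$ is a general pencil of binary quadrics
containing $l_1l_2|_\Lambda$. These are three linear conditions on $F$, and they
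are independent on $\calQ^2$. Indeed, an element of $\calQ^2$ vanishing at the two
points $\Lambda\cap L_i$ is a multiple of $Q_1Q_2$, where $Q_i\in\calQ$ passes
through $\Lambda\cap L_i$. The form $Q_1Q_2|_\Lambda$ has four distinct roots, so
its quotient by $l_1l_2$ is not a multiple of $l_1l_2$ and does not lie in a
general $K$.

Thus $f|_H=0$ for $n=3,4$, while for $n=5$ the form $f|_H$ lies in a pencil $F'$
independent of $\Pi'$. In the latter case, $f|_{\Pi'}$ is a product of two conics
through the four chosen points of $\Pi'$. Hence $f|_{\Lambda'}\in K'^2$, where
$K'$ is a general pencil of binary quadrics on the general line
$\Lambda'=\Pi'\cap H$. Specialise $K'$ to the quadrics vanishing at a general
point of $\Lambda'$. The condition becomes double vanishing of $f|_{\Lambda'}$ at
that point, which no non-zero element of $F'$ satisfies. By semicontinuity,
$f|_H=0$.

So $f=hC$, where the cubic $C$ is singular on $Z\setminus H$ and vanishes on
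$Z\cap H$. Its partial derivatives vanish at three points of each $L_i$, so $C$ is
singular along $L_1\cup L_2$.

Let $n\leq4$. Choose coordinates $x_0,l_1,l_2,z_1,\dots,z_{n-2}$ with
$\Pi=\{z=0\}$. Then $\partial C/\partial x_0$ is a quadratic form in the $z_i$
alone. It vanishes at one general point if $n=3$, and at three if $n=4$, so it is
zero. Thus $C$ is a cone with vertex $o$. For $n=3$ its base is a plane cubic
singular at three general points and passing through a fourth. For $n=4$ its base
is a cubic surface singular at five general points. In both cases $C=0$.

Let $n=5$. The cubic $C$ contains the disjoint planes $\Pi$ and $\Pi'$. Choose
coordinates $(v,v')$ with $\Pi=\{v'=0\}$ and $\Pi'=\{v=0\}$. Then
\[
C=\sum_{i=0}^2v_i'\,q_i(v)+\sum_{i=0}^2v_i\,q_i'(v'),
\]
where each $q_i$ is a multiple of $l_1l_2$, and each $q_i'$ is a conic through the
four points of $\Pi'$. Such cubics form a space of dimension $9$. The map that they
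define is birational onto its image, since it determines $[v]$, $[v']$ and the
relative scale of $v$ and $v'$. So the last general double point leaves a space of
dimension $3$. No non-zero element of it is divisible by $h$, because
$Z\setminus H$ spans $\bbP^5$. The three general points of $Z\cap H$ then force
$C=0$.
\end{proof}

Put $\kappa=|A|+\theta$ and $r_0=|A|+|Z|$. By Lemma~\ref{lem:config}(1),
\begin{equation}\label{eq:kappa}
r_0(n+1)=\binom{n+4}4+\kappa,\qquad\binom n2\leq\kappa\leq\binom{n+3}3 .
\end{equation}
The next proposition says that, on any linear system, $r_0$ general double points
impose at least as many conditions as a point of multiplicity $5$ together with
$\kappa$ general simple points. By \eqref{eq:kappa}, the two schemes have the same
length.

\begin{prop}\label{prop:collision}
Let $U$ be any finite-dimensional space of regular functions on a smooth variety
of dimension $n\geq3$, and let $p$ be a point with maximal ideal $\mfm_p$. Then
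\[
\lambda_{r_0}(U)\leq\max\{0,\dim(U\cap\mfm_p^5)-\kappa\}.
\]
\end{prop}
\begin{proof}
Passing to a subspace whose codimension is the right-hand side, we may assume that
$\dim(U\cap\mfm_p^5)\leq\kappa$, and we must prove $\lambda_{r_0}(U)=0$. By
Lemma~\ref{lem:deg}, we may also assume that
$U\subseteq\bbC[y_1,\dots,y_n]_{\leq4}\oplus G$, where $G$ is spanned by at most
$\kappa$ forms of degree at least $5$.

Let $H$ be the hyperplane at infinity. The pairs $(A,Z)$ of the given
cardinalities, with $A\subset H$ and with $Z$ containing a fork if $\theta=2$,
form an irreducible family. Property (2) of Lemma~\ref{lem:config} is open in this
family. So it holds for a general member, and for such a member $Z\subset\bbC^n$.

We claim that the projection of $U(-2Z)$ to $G$ has dimension at most $|A|$. This
is clear if $\theta=0$. If $\theta=2$, let $\Delta_i(f)$ be the fifth divided
difference of $f|_{L_i}$ at the three points of the fork on $L_i$, each counted
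twice. The functional $\Delta_i$ vanishes on $U(-2Z)$ and on all polynomials of
degree at most $4$. On a given polynomial of degree at least $5$ it is non-zero,
for a general line through $o$ and two general points on it. Choosing $L_1$ and
then $L_2$, we see that $G\cap\ker\Delta_1\cap\ker\Delta_2$ has dimension at most
$\kappa-2=|A|$. This proves the claim.

Let $U_1$ be spanned by the parts of highest degree of the elements of $U(-2Z)$.
Its part of degree at least $5$ has dimension at most $|A|$, by the claim. By
Lemma~\ref{lem:config}(2), its part of degree at most $3$ is zero, and its part
$F$ of degree $4$ satisfies $\lambda_{|A|}(F)=0$. Lemma~\ref{lem:wall} with
$\xi=\sum y_i\partial_{y_i}-4$ now gives $\lambda_{|A|}(U_1)=0$. We conclude by
Lemma~\ref{lem:deg} and \eqref{eq:semi}.
\end{proof}

\begin{teo}\label{teo:high}
Let $d\geq4$ and $n\geq3$. If $c\leq2d-2$ or $(c+4)^3\leq2(n+1)^2$, then
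$\nu_d(X)$ is non-defective.
\end{teo}
\begin{proof}
Let $p\in X$ be general, and put $W'=W\cap\mfm_p^5$. Forms of degree $d\geq4$
realise all $4$-jets at a smooth point. So $\dim W'=\beta_n$, with the notation of
Lemma~\ref{lem:num}, and the restriction of $W'$ to a general $X_m$ through $p$
has dimension at most $\beta_m$. By Lemmas~\ref{lem:inj} and~\ref{lem:num}, the
space $W'$ satisfies the hypothesis of Corollary~\ref{cor:stat}.

Let $r=r_0+k$ with $k\geq0$, and let $Z'$ be a general set of $k$ points of $X$.
By Corollary~\ref{cor:stat} and \eqref{eq:kappa},
\[
\dim\bigl(W(-2Z')\cap\mfm_p^5\bigr)=\lambda_k(W')
\leq\max\{\beta_n-k(n+1),\kappa\}.
\]
Applying Proposition~\ref{prop:collision} to $W(-2Z')$, we obtain
\[
\lambda_r(W)\leq\max\{0,\beta_n-k(n+1)-\kappa\}=\max\{0,\dim W-r(n+1)\}.
\]
It remains to consider $r<r_0$. A general projection of $X$ to $\bbP^{n+1}$ is a
hypersurface of degree at least $2$. Therefore
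\[
\dim W\geq h_X(4)\geq\binom{n+5}4-\binom{n+3}2=\binom{n+4}4+\binom{n+3}3
\geq r_0(n+1).
\]
So $r_0$ general double points impose independent conditions on $W$, and the same
holds for fewer points.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{teo:main} and~\ref{teo:hyp}]
If $n\leq2$, we are in case (1) or (2), and Proposition~\ref{prop:low} applies.
Let $n\geq3$. For $d=3$ use Theorem~\ref{teo:cubic}. For $d\geq4$ use
Theorem~\ref{teo:high}, noting that $n\geq5c(c+1)+40$ implies
$(c+4)^3\leq2(n+1)^2$. Theorem~\ref{teo:hyp} is the case $c=1$, where $n+1=N$.
\end{proof}

\section{Cones over curves}
We finish by showing that the bound on the codimension is optimal. The defective
examples are cones.

\begin{proof}[Proof of Theorem~\ref{teo:sharp}]
Let $C\subset\bbP^{c+1}$ be a curve lying on no hypersurface of degree $d$, for
instance a smooth complete intersection of hypersurfaces of degree $d+1$. The cone
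$X\subset\bbP^{c+2}$ over $C$ has the same property. Put $b=\binom{c+1+d}{d}$ and
$b'=\binom{c+1+d}{d-1}$, so that $h_C(d)=b$ and $h_X(d)=b+b'$. Since $c\geq2d-1$
and $d\geq3$, we have $b'\geq\binom{3d}2>4d$, and hence
\[
b=\frac{c+2}{d}\,b'\geq2b'+\frac{b'}d>2b'+4 .
\]
A double point of $X$ imposes at most two conditions on the $b$-dimensional
subspace of $W$ pulled back from $C$. So, for $r=\lceil h_X(d)/3\rceil$,
\[
\lambda_r(W)\geq b-2r\geq\frac{b-2b'-4}3>0,
\]
and $\nu_d(X)$ is defective. The last assertion of the theorem follows from this
and Theorem~\ref{teo:main}(2).
\end{proof}

\begin{exam}
For $d=4$, every non-linear surface in $\bbP^8$ has non-defective fourth Veronese
re-embedding. In $\bbP^9$, the cone above has $h_X(4)=715$ and $b=495$. The
expected generic isotropic rank is $239$, but $\lambda_{247}(W)\geq1$, so the
generic isotropic rank is at least $248$.
\end{exam}

\end{document}
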